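# Detecting Topological Phases Without Chiral Symmetry Through Dynamics of a Detuned Site in Momentum-space Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamics of the chiral density gives the local density of states (LDOS) of a momentum-space lattice, provided the lattice has chiral symmetry. We remove this condition. The atoms start on one site whose energy is shifted by a constant, and only the population of that site is recorded. When the shift exceeds a bound $\Lambda$ on the lattice energies, this one curve gives the LDOS of the unshifted lattice in closed form, for any Hamiltonian in any dimension. The threshold is sharp. Above it, $O((\Lambda/\eta)^4\epsilon^{-2})$ atoms give resolution $\eta$ and integrated error $\epsilon$, independently of the lattice size. This is optimal up to logarithms among adaptive protocols of this kind with polynomially bounded hold times. Below the threshold, two curves still determine the LDOS, but the atom number becomes superpolynomial. The same signal yields the edge invariant of a disordered Thouless pump at a cost polynomial in the inverse gap.

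## I. Introduction

Momentum-space lattices use Bragg transitions to build tight-binding models in which every bond and site energy is programmable [1]. They have been used to observe the boundary mode of the Su-Schrieffer-Heeger (SSH) chain [2]. Such modes appear as in-gap peaks of the LDOS. The LDOS, however, is the Fourier transform of a complex amplitude, and time-of-flight images record only populations.

Zhang *et al.* [3] showed that chiral symmetry equates this amplitude with the sublattice imbalance, or chiral density. Tian *et al.* [4] used that identity to propose LDOS spectroscopy of the momentum-space SSH chain. On-site disorder and staggered potentials break the symmetry, so this route excludes the Rice-Mele and Aubry-André-Harper models. Existing symmetry-free methods use further resources. Injection spectroscopy scans an additional, weakly coupled site and relies on the golden rule [5]. Interferometry needs a coherent reference state [6]. Methods designed for many-body systems recover the phase from imaginary-time evolution, locally controlled gates, or additional interference signals [7–10].

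Here we show that a static energy shift of the initial site is enough, and we determine how large it must be and how many atoms it costs. Three ingredients are known:

- the dispersion relation between the modulus and phase of a survival amplitude, which is ambiguous when the amplitude has complex zeros [11];
- the removal of such zeros by a dominant carrier, as in the Kramers-Kronig receiver [12];
- the Aronszajn-Krein formula for rank-one perturbations [13].

The closest use of a local shift is by Burgarth and Ajoy [14]. In the spirit of Borg's theorem [15], they obtain spectral weights from two fully resolved spectra. In our scheme the shift creates a bound state that serves as the carrier, and no levels need to be resolved. The new results are the reconstruction with its sharp threshold, a two-curve uniqueness theorem, and upper and lower bounds on the atom number. All results are analytical.

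## II. Momentum lattice with a detuned site

We set $\hbar=1$ and neglect interactions. For weak Bragg driving, the momentum states $|m\rangle$ obey [1]

$$
H=\sum_m \varepsilon_m|m\rangle\langle m|+\sum_m\big(t_m|m+1\rangle\langle m|+\mathrm{H.c.}\big). \tag{1}
$$

The amplitude and phase of each tone fix $t_m$, and its frequency fixes $\varepsilon_{m+1}-\varepsilon_m$. Opposite frequency offsets on the two tones adjacent to a site $n$ produce

$$
H_\alpha=H+\alpha|n\rangle\langle n| . \tag{2}
$$

Until Sec. V we do not use the form (1), and $H$ may be any bounded Hermitian operator on a finite or infinite lattice. Populations do not depend on the origin of energy, so we measure energies from $\varepsilon_n$. We call $H$ *admissible* if

$$
\langle n|H|n\rangle=0,\qquad \|H\|\le\Lambda ,
$$

where $\Lambda$ is known. For an SSH chain with hoppings $v,w>0$ one may take $\Lambda=v+w$.

The measured signal is the return probability

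$$
S_\alpha(t)=|A_\alpha(t)|^2,\qquad A_\alpha(t)=\langle n|e^{-iH_\alpha t}|n\rangle ,
$$

which is even in $t$. For $\operatorname{Im}z>0$, eliminating all other sites gives the Green function

$$
G_\alpha(z)=-i\int_0^\infty e^{izt}A_\alpha(t)\,dt=\frac1{z-\alpha-\Sigma(z)},\qquad 
\Sigma(z)=\int\frac{J(dx)}{z-x}. \tag{3}
$$

Here $J$ is the spectral measure of the vector $H|n\rangle$ for the lattice with site $n$ removed. It is positive, supported in $[-\Lambda,\Lambda]$, and independent of $\alpha$. The shift can therefore be undone exactly [13]:

$$
G_0=\frac{G_\alpha}{1+\alpha G_\alpha},\qquad \rho_\eta(E)=-\frac1\pi\operatorname{Im}G_0(E+i\eta). \tag{4}
$$

The function $\rho_\eta$ is the LDOS $\rho$ of $H$ at site $n$, broadened by a Lorentzian of half-width $\eta$. It converges weakly to $\rho$ as $\eta\to0$.

## III. Spectroscopic detection via return dynamics

We first show how the chiral density fails without the symmetry. Add a staggered potential to the SSH chain, $\tilde H=H_{\rm SSH}+\mu\Gamma$, where $\mu\neq0$ and $\Gamma|n\rangle=\lambda_n|n\rangle$ is the sublattice operator. Since $\{\Gamma,\tilde H\}=2\mu$, the operator $\Gamma-\mu\tilde H^{-1}$ anticommutes with $\tilde H$. It follows that

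$$
\lambda_n\langle\Gamma(t/2)\rangle_n=\langle n|\,\mu^2\tilde H^{-2}+(1-\mu^2\tilde H^{-2})\cos\tilde Ht\,|n\rangle .
$$

This signal has a zero-frequency peak at every site and for either dimerization, although $\tilde H$ has no spectrum in $(-|\mu|,|\mu|)$. The detuned return probability gives the correct spectrum in all cases.

**Theorem 1.** *Let $H$ be admissible and $\alpha>\Lambda$. Then $S_\alpha(t)\ge[(\alpha-\Lambda)/(\alpha+\Lambda)]^2$ at all times, and for $t>0$*

$$
A_\alpha(t)=\sqrt{S_\alpha(t)}\,\exp\!\left[-i\alpha t+\frac{it^3}{\pi}\,\mathrm P\!\!\int_0^\infty\frac{\ln S_\alpha(s)}{s^2(t^2-s^2)}\,ds\right]. \tag{5}
$$

*Equations (3)–(5) thus give the LDOS from one population curve. For every $|\alpha|<\Lambda$, there are two admissible Hamiltonians with different LDOS and the same $S_\alpha$.*

The case $\alpha<-\Lambda$ follows from $H\to-H$.

*Proof.* If $J=0$, then $A_\alpha=e^{-i\alpha t}$, and everything below holds with $E_b=\alpha$ and $Z=1$. Otherwise, $E-\alpha-\Sigma(E)$ increases on $(\Lambda,\infty)$ and is negative at $E=\alpha$. It has exactly one zero $E_b$ there, and $\alpha<E_b\le\|H_\alpha\|\le\alpha+\Lambda$.

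Since $H_\alpha\ge-\Lambda$, the spectral measure of $|n\rangle$ for $H_\alpha$ is $Z\delta_{E_b}+\nu$, with $\nu$ supported in $[-\Lambda,\Lambda]$. The residue of Eq. (3) gives

$$
q\equiv\frac{1-Z}{Z}=\int\frac{J(dx)}{(E_b-x)^2}\le\frac{\Sigma(E_b)}{E_b-\Lambda}=\frac{E_b-\alpha}{E_b-\Lambda}\le\frac\Lambda\alpha<1 . \tag{6}
$$

The bound state thus carries more weight than all other states together. In its rotating frame,

$$
F(t)\equiv e^{iE_bt}A_\alpha(t)=Z[1+u(t)],\qquad u(t)=\frac1Z\int e^{i(E_b-x)t}\nu(dx).
$$

The function $u$ has total Fourier weight $q$. Its frequencies lie in $[\omega_-,\omega_+]$, where $\omega_-=\alpha-\Lambda$ and $\omega_+=\alpha+2\Lambda$. In particular $|A_\alpha|\ge(1-q)/(1+q)$, which proves the lower bound on $S_\alpha$.

Expanding the logarithm in powers of $u$ gives

$$
L(t)\equiv\ln[1+u(t)]=\int_{\omega\ge\omega_-}e^{i\omega t}\,\ell(d\omega),\qquad F(t)=e^{L(t)-L(0)} . \tag{7}
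$$

Here $\ell$ is a real signed measure with $\int\omega\,|\ell|(d\omega)\le\omega_+\sum_{k\ge1}q^k<\infty$. From $A_\alpha'(0)=-i\alpha$ we obtain

$$
E_b-\alpha=-iF'(0)=\int\omega\,\ell(d\omega). \tag{8}
$$

Consequently

$$
\ln S_\alpha(t)=2\!\int(\cos\omega t-1)\,\ell(d\omega),\qquad 
\arg A_\alpha(t)=-\alpha t+\!\int(\sin\omega t-\omega t)\,\ell(d\omega).
$$

For $\omega>0$, partial fractions and two standard integrals give

$$
\frac{2t^3}{\pi}\,\mathrm P\!\!\int_0^\infty\frac{\cos\omega s-1}{s^2(t^2-s^2)}\,ds=\sin\omega t-\omega t .
$$

At fixed $t$ the truncated principal values are $O(1+\omega)$, so this identity can be integrated against $\ell$. The result is Eq. (5).

For $|\alpha|<\Lambda$, take two sites with energies $0$ and $\alpha\pm d$ and hopping $b$, where $b,d>0$ and $|\alpha|+d+b\le\Lambda$. Both signs give

$$
S_\alpha(t)=1-\frac{4b^2}{4b^2+d^2}\sin^2\!\Big(\tfrac t2\sqrt{4b^2+d^2}\Big).
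$$

The third moments of the two LDOS are $b^2(\alpha\pm d)$, which differ. ∎

## IV. LDOS in systems without chiral symmetry

### A. Uniqueness at weak detuning

Below the threshold, a second curve restores uniqueness. No genericity assumption is needed.

**Theorem 2.** *Let $H$ be admissible and $\alpha\ne\alpha'$ be any real numbers. The curves $S_\alpha$ and $S_{\alpha'}$ on any interval $[0,t_0]$ with $t_0>0$ determine the LDOS.*

*Proof.* Let $m_k^\alpha=\langle n|H_\alpha^k|n\rangle$ and $m_k=m_k^0$, so that $m_1=0$ and $m_1^\alpha=\alpha$. For $k\ge2$, expanding Eq. (2) gives $m_k^\alpha=m_k+2\alpha m_{k-1}$ plus a polynomial in $\alpha$ and moments of order at most $k-2$.

The data determine

$$
D_k(\alpha)\equiv(-1)^kS_\alpha^{(2k)}(0)=\sum_{j=0}^{2k}(-1)^j\binom{2k}{j}m_j^\alpha m_{2k-j}^\alpha .
$$

First, $D_1=2m_2$. For $k\ge2$, the moments $m_{2k}$ and $m_{2k-1}$ enter only through $2m_{2k}^\alpha-4k\alpha\, m_{2k-1}^\alpha$. Hence

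$$
D_k(\alpha)=2m_{2k}-4(k-1)\,\alpha\,m_{2k-1}+Q_k(\alpha;m_2,\dots,m_{2k-2}), \tag{9}
$$

where $Q_k$ is a universal polynomial. Given the lower moments, Eq. (9) at $\alpha$ and $\alpha'$ is a nonsingular linear system for $m_{2k-1}$ and $m_{2k}$. Induction gives all moments, and these determine a compactly supported measure. ∎

### B. Number of atoms

Uniqueness does not imply stability against projection noise, so we now count atoms.

A *return protocol* starts each atom on $n$, applies a static shift $\alpha$ for a hold time $t$, and records whether the atom is found on $n$. The settings $(\alpha,t)$ may be random and may depend on all earlier outcomes. The protocol has *accuracy* $(\eta,\epsilon)$ if its output $\hat\rho$ obeys

$$
\mathbb E\int|\hat\rho(E)-\rho_\eta(E)|\,dE\le\epsilon
$$

for every admissible $H$. Its *cost* $N$ is the supremum over admissible $H$ of the mean number of atoms used. Write $R=\Lambda/\eta$.

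**Theorem 3.**

*(a) Fix $\alpha/\Lambda>1$. For $R^{-1}\le\epsilon\le1$, a protocol using only this shift reaches accuracy $(\eta,\epsilon)$ with*

$$
N\le C\,R^4/\epsilon^2 ,
$$

*where $C$ depends only on $\alpha/\Lambda$.*

*(b) Fix $\alpha_{\max}/\Lambda<1$ and $0<\beta<1$. There are $c,\epsilon_0>0$ such that, for large $R$, every return protocol with $|\alpha|\le\alpha_{\max}$ and accuracy $(\eta,\epsilon_0)$ has*

$$
N\ge \exp(cR^\beta).
$$

*(c) Fix $p\ge2$. There are $c,\epsilon_0>0$ such that, for large $R$ and $R^{-1}\le\epsilon\le\epsilon_0$, every return protocol with arbitrary shifts, hold times at most $R^p/\Lambda$ and accuracy $(\eta,\epsilon)$ has*

$$
N\ge c\,R^4/(\epsilon^2\ln^8R).
$$

Parts (b) and (c) hold already for half-infinite chains of the form (1), and are proved in the Appendix. The mechanism behind (b) is that a weak shift need not create a bound state. The site then empties, and a later echo has almost nothing to interfere with.

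*Proof of (a).* Set $\Lambda=1$ and write $S=S_\alpha$. Constants depend only on $\alpha$, and we do not optimize them.

Call a function $f(t)$ *samplable* if, for each $t$, a procedure that does not know $H$ returns a random number with mean $f(t)$. Its second moment and mean atom number must be bounded uniformly in $t$ and $H$. Three operations preserve this property.

1. *Sums and products.* Combine independent samples.
2. *Convolution with a known integrable $h$.* Draw $s$ with density $|h|/\|h\|_1$, and multiply a sample of $f(t-s)$ by $\|h\|_1h(s)/|h(s)|$.
3. *Exponentiation*, by a stochastic series as in Ref. [16]. Draw a Poisson number $k$ of mean 1 and return $eX_1\cdots X_k$, where the $X_j$ are independent samples of $f(t)$. The mean is $e^{f(t)}$ and the second moment is $\exp(1+\mathbb E|X_1|^2)$.

One atom samples $S$. The number of atoms used until one is found on $n$ has mean $1/S$ and second moment at most $2/S^2$. By the lower bound in Theorem 1, $1/S$ is therefore samplable.

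Write $\hat h(\omega)=\int h(s)e^{-i\omega s}ds$ and define two kernels. Let $h_1$ be a Schwartz function with $\hat h_1=i\omega$ on $|\omega|\le\omega_+$. Let $\hat h_2=\vartheta(\omega)/i\omega$, where $\vartheta$ is smooth, vanishes for $\omega\le\omega_-/2$, and equals 1 for $\omega\ge\omega_-$. The function $\hat h_2$ and all its derivatives are square integrable, so $|h_2|$ is integrable and has all moments.

The frequencies of $S$ and $F$ lie in $[-\omega_+,\omega_+]$, and $S'/S=L'+\overline{L'}$. Equations (7) and (8) therefore give

$$
L=h_2*\frac{h_1*S}{S},\qquad F(t)=e^{L(t)-L(0)},\qquad E_b=\alpha-i(h_1*F)(0). \tag{10}
$$

Thus $F$ and $E_b$ are samplable. In particular, the cost of sampling the complex amplitude $F(t)$ does not grow with $t$.

Draw $M$ independent times $t_j$ with density $\eta e^{-\eta t}$, and one sample $X_j$ of each $F(t_j)$. By Eq. (3),

$$
\hat g(x)=-\frac{i}{\eta M}\sum_{j=1}^Me^{ixt_j}X_j
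$$

has mean $g(x)=G_\alpha(E_b+x+i\eta)$. Let $\hat E_b$ be the real part of the average of $M$ further samples of $E_b$. Then

$$
\mathbb E|\hat g(x)-g(x)|^2\le\frac{C}{\eta^2M},\qquad \mathbb E|\hat E_b-E_b|^2\le\frac CM . \tag{11}
$$

On $I=[-\alpha-4,-\alpha+3]$, define $\tilde\rho(x)$ by inserting $\hat g(x)$ in Eq. (4) and clipping the result to $[0,1/\pi\eta]$. Set $\tilde\rho=0$ elsewhere and output $\hat\rho(E)=\tilde\rho(E-\hat E_b)$.

To bound the error, put

$$
B(x)=|1+\alpha g(x)|^{-1}=|1-\alpha G_0(E_b+x+i\eta)| .
$$

Plancherel's theorem gives $\int|G_0(E+i\eta)|^2dE\le\pi/\eta$, so $\int_IB^2\le C/\eta$. If $\alpha B|\hat g-g|\le\frac12$, the error in $G_0$ is at most $2B^2|\hat g-g|$. The opposite event has probability at most $CB^2/(\eta^2M)$, and there the clipped error is at most $1/\pi\eta$. Hence

$$
\mathbb E\int_I|\tilde\rho(x)-\rho_\eta(E_b+x)|\,dx\le C\left(\frac1{\eta^2\sqrt M}+\frac1{\eta^4M}\right). \tag{12}
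$$

The interval $E_b+I$ contains $[-3,3]$, outside which $\rho_\eta$ has weight at most $\eta/\pi\le\epsilon/\pi$. Since $\|\rho_\eta'\|_1\le2/\pi\eta$, the error in $\hat E_b$ adds at most $C/(\eta\sqrt M)$. Taking $M=\lceil C'\eta^{-4}\epsilon^{-2}\rceil$ with $C'$ large makes the total error at most $\epsilon/2$. ∎

Each hold time in this protocol is at most one of the $t_j$ plus a bounded number of offsets that have all moments. The mean number of draws is $O(R^6)$. The probability that any hold time exceeds $R^2/\Lambda$ is therefore smaller than every inverse power of $R$. Aborting in that event preserves the accuracy for large $R$, so the protocol falls under part (c). Scanning or adapting the shift can thus save at most logarithmic factors.

## V. Topological edge modes

Without chiral symmetry an edge level is not pinned to zero energy. The topological quantity is instead its flow through the gap during a cycle.

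Let $H^{\rm b}(\theta)$ be an infinite chain of the form (1), with arbitrary disorder, $\varepsilon_1=0$ and $\|H^{\rm b}\|\le\Lambda$. Let $E_F(\theta)$ be a known energy at distance at least $\Delta$ from its spectrum, where $0<\Delta\le\Lambda$. Assume that both are $2\pi$-periodic and continuously differentiable, with $\|\partial_\theta(H^{\rm b}-E_F)\|\le\Lambda$.

Let $H(\theta)$ be the restriction to the sites $m\ge1$, and take $n=1$. Denote by $\mathcal C$ the net number of levels of $H(\theta)$ that cross $E_F$ downward in one cycle. For a spatially periodic chain, $\mathcal C$ is, up to orientation, the Chern number of the bands below $E_F$ [17]. We use the known idea of expressing such an invariant as the winding of a reflection amplitude [18,19], and prove the quantitative version needed here.

**Theorem 4.** *Fix $\alpha/\Lambda>1$. Return measurements on the end site, at static values of $\theta$, determine $\mathcal C$ with probability at least $1-\zeta$ using on average at most $C(\Lambda/\Delta)^6\ln[2\Lambda/(\Delta\zeta)]$ atoms. The constant depends only on $\alpha/\Lambda$.*

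*Proof.* Set $\Lambda=1$ and $z=E_F+i\eta$, and define

$$
r=\frac{1-iG_0(z)}{1+iG_0(z)}=\frac{1+(\alpha-i)G_\alpha(z)}{1+(\alpha+i)G_\alpha(z)} . \tag{13}
$$

Extend $\psi=(z-H)^{-1}|1\rangle$ by zero to the full chain. Then $(z-H^{\rm b})\psi=|1\rangle-t_0^*G_0|0\rangle$. The bulk gap and $\operatorname{Im}G_0\le0$ give

$$
\Delta^2\|\psi\|^2\le1+|G_0|^2\le|1+iG_0|^2 .
$$

Now $-\operatorname{Im}G_0=\eta\|\psi\|^2$, and both $|\partial_zG_0|$ and $|dG_0/d\theta|$ are at most $\|\psi\|^2$. Therefore

$$
0\le1-|r|^2\le\frac{4\eta}{\Delta^2},\qquad |\partial_zr|\le\frac2{\Delta^2},\qquad \Big|\frac{dr}{d\theta}\Big|\le\frac2{\Delta^2}. \tag{14}
$$

So $r(\theta)$ has a continuous unimodular limit as $\eta\to0$. Its winding number is unchanged up to $\eta=\Delta^2/8$, where $|r|^2\ge\frac12$.

Cutting a bond is a finite-rank perturbation, so the in-gap spectrum of $H$ consists of isolated eigenvalues. An in-gap eigenvector cannot vanish on site 1, since its extension by zero would be an eigenvector of $H^{\rm b}$. Every in-gap level is therefore simple and is a pole of $G_0$ with positive residue.

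At $\eta=0$ we have $r=-\exp[2i\arctan(1/G_0)]$. This equals $-1$ exactly when a level lies at $E_F$, and it passes $-1$ counterclockwise when the level moves downward. The winding number of $r$ is thus $\mathcal C$.

Take $\eta=\Delta^2/8$ and $K=\lceil40\pi/\Delta^2\rceil$ equally spaced values of $\theta$. By Eq. (14), $r$ changes by at most $1/10$ between neighbors. If every estimate is within $1/10$ of $r$, the polygon through the estimates stays within $1/5$ of $r$ and has the same winding number.

To obtain the estimates, project $\hat g(E_F-\hat E_b)$ onto the closed lower half-plane and insert it in Eq. (13). On that half-plane the denominator has modulus at least $(1+\alpha^2)^{-1/2}$, so the map is Lipschitz. The effect of the error in $\hat E_b$ is controlled by Eq. (14), which holds with $\Delta/2$ in place of $\Delta$ at energies within $\Delta/2$ of $E_F$.

By Eq. (11), $M=O(\eta^{-2})$ gives an error below $1/20$ with probability at least $9/10$. Taking medians of the real and imaginary parts over $O(\ln(K/\zeta))$ repetitions gives an error below $1/10$ with probability at least $1-\zeta/K$. The total cost is $O(K\eta^{-2}\ln(K/\zeta))$. ∎

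## VI. Conclusion

The population of one detuned site determines the LDOS of an arbitrary noninteracting lattice. This extends the spectroscopy of Refs. [3,4] from chiral models to all bounded static Hamiltonians, with the same initial state and the same imaging. The shift $|\alpha|=\Lambda$ separates two regimes. Above it, one curve suffices at a nearly optimal polynomial cost. Below it, two curves are necessary and sufficient for uniqueness, and the worst-case cost is superpolynomial.

The lower bounds concern protocols that use a static shift and record only the initial site. They do not cover an added reference site or the rest of the time-of-flight image. When exact chiral symmetry is known, the chiral density gives the amplitude directly and remains the cheaper method. In a momentum lattice, the shift must also stay small compared with the spacing of the Bragg resonances.

## Appendix: Proof of Theorem 3(b) and (c)

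We use the two-hypothesis method [20], with two chains whose LDOS differ but whose return probabilities nearly agree.

Set $\Lambda=1$ and $T=1/\eta=R$. Fix $\beta\in(0,1)$ and $0<\alpha_1<a<b<1$. Constants $c,C$ may depend on these numbers, but not on $\alpha$, $t$, $T$, or the parameters $\gamma,\kappa$ below.

### 1. The two chains

Choose an even function $0\le\chi\le1$, equal to 1 on $[-a,a]$ and supported in $[-b,b]$, with $|\chi^{(k)}|\le C^{k+1}k!^{1/\beta}$. Such Gevrey cutoffs exist for every $\beta<1$ [21]. Repeated integration by parts bounds the Fourier transforms of $\chi$ and $x^2\chi$ by $Ce^{-c|t|^\beta}$.

For $0<\gamma\le\gamma_0\le\min(a,\frac18)$ and $0<\kappa\le\frac12$, define the densities

$$
J(x)=(\gamma+\gamma_0x^2)\chi(x),\qquad j(x)=\kappa\gamma\,\chi(x/\gamma)\cos xT,\qquad J^\pm=J\pm j .
$$

They satisfy $J/2\le J^\pm\le3J/2$. After normalization, each of $J,J^\pm$ is the end-site spectral measure of a Jacobi matrix of norm at most $b$. Attach site $n$ to this matrix, with hopping equal to the square root of the total weight. For small $\gamma_0$ this gives admissible chains $H,H^\pm$. Quantities without a superscript refer to $H$.

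The self-energies are $\Sigma^\pm=\Sigma\pm\sigma$, where $\sigma(z)=-i\int_0^\infty e^{izt}\phi(t)dt$ and $\phi=\hat\jmath$. For $t\ge0$,

$$
|\hat J(t)|\le C\gamma_0e^{-ct^\beta},\qquad|\phi(t)|\le C\kappa\gamma^2e^{-c(\gamma|t-T|)^\beta}. \tag{A1}
$$

On the closed upper half-plane, Eq. (A1) gives

$$
|\Sigma|\le C\gamma_0,\qquad|\Sigma^{(k)}|\le C^{k+1}k!^{1/\beta},\qquad|\sigma|\le C\kappa\gamma .
$$

We fix $\gamma_0$ so small that also $|\Sigma|+|\sigma|\le\frac14\min(\alpha_1,a-\alpha_1)$.

### 2. Decay for weak shifts

Let $|\alpha|\le\alpha_1$ and $D(x)=x-\alpha-\Sigma(x+i0)$. For $|x|\le a$ we have $|D|\ge\pi J\ge\pi\gamma$. For $|x|\ge a$ we have $|D|\ge\frac34(a-\alpha_1)$.

With $f=1/D$, the spectral measure of $H_\alpha$ is therefore absolutely continuous, with smooth density $-\operatorname{Im}f/\pi=J|f|^2$ supported in $[-b,b]$. Since $\int J|f|^2=1$,

$$
\sup|f|\le C/\gamma,\qquad\int_{-1}^1|f|^2\le C/\gamma . \tag{A2}
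$$

Choose $C_1$ with $|D^{(k)}|\le C_1^kk!^{1/\beta}$ for $k\ge1$. Leibniz's rule gives $f^{(k)}=-f\sum_{l=1}^k\binom klD^{(l)}f^{(k-l)}$, and induction yields

$$
|f^{(k)}|\le|f|\,[C_1(1+|f|)]^k\,k!^{1/\beta}.
$$

The induction step uses $\binom kl[l!(k-l)!]^{1/\beta}\le k!^{1/\beta}$ and $\sum_{l\ge1}(1+|f|)^{-l}=1/|f|$.

Integrating by parts $k\ge1$ times and using Eq. (A2), we find $t^k|A_\alpha(t)|\le(C/\gamma)^kk!^{1/\beta}$. Taking $k=\lfloor(\gamma t/eC)^\beta\rfloor$, or using $|A_\alpha|\le1$ if this integer is zero, gives

$$
|A_\alpha(t)|\le Ce^{-c(\gamma t)^\beta}. \tag{A3}
$$

### 3. Weak shifts do not distinguish the chains

Expanding $G_\alpha^\pm=G_\alpha/(1\mp\sigma G_\alpha)$ gives

$$
A_\alpha^\pm=\sum_{l\ge0}(\mp1)^lY_l,\qquad Y_l=A_\alpha*(\phi*A_\alpha)^{*l},
$$

with convolutions on $t\ge0$. Let $W(t)=\exp[\frac c2(\gamma|t|)^\beta]$, with $c$ small enough for both (A1) and (A3). Then $W(t+t')\le W(t)W(t')$, and

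$$
\sup_{t\ge0} W|A_\alpha|\le C,\qquad\int_0^\infty W|A_\alpha|\,dt\le\frac C\gamma,\qquad\int_0^\infty W(t-T)|\phi(t)|\,dt\le C\kappa\gamma .
$$

Fix $\kappa_0$ so that the product of the two integrals is at most $\frac12$ for $\kappa\le\kappa_0$. The series then converges, and

$$
|Y_l(t)|\le C\,2^{-l}/W(t-lT).
$$

The difference $S_\alpha^+-S_\alpha^-$ contains only products $\overline{Y_l}Y_{l'}$ with $l-l'$ odd. For these, $W(t-lT)W(t-l'T)\ge W(T)$. With $\tau=1/W(T)$ we obtain

$$
|S_\alpha^+(t)-S_\alpha^-(t)|\le C\tau\qquad\text{for all }t\text{ and all }|\alpha|\le\alpha_1 . \tag{A4}
$$

### 4. The two LDOS differ

Assume that $\gamma T$ exceeds a large constant. On the line $z=x+i\eta$, put $d=G_0^+-G_0^-=2\sigma G_0^+G_0^-$. Step 3 gives $|G_0|\le C/\gamma$ and $|\sigma G_0|\le\frac12$, so $|d|\le C\kappa/\gamma$.

Because $J$ is even, $\Sigma(i0)=-i\pi\gamma$. Together with $|\Sigma'|\le C$, this gives $|G_0^\pm|\ge c/\gamma$ for $|x|\le a\gamma/2$. On that interval, the Lorentzian average of $j$ is

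$$
-\frac1\pi\operatorname{Im}\sigma=\kappa\gamma\left[e^{-1}\cos xT+O\big(1/(\gamma T)\big)\right].
$$

Hence $\int|d|^2dx\ge c\kappa^2/\gamma$. As $d$ is the one-sided Fourier transform of a square-integrable function, $\int(\operatorname{Im}d)^2=\frac12\int|d|^2$. It follows that

$$
\|\rho_\eta^+-\rho_\eta^-\|_1\ge\frac{\int(\operatorname{Im}d)^2dx}{\pi\sup|d|}\ge c_1\kappa . \tag{A5}
$$

### 5. Reduction to a test, and part (b)

Set $\epsilon_0=c_1\kappa_0/20$ and $\kappa=20\epsilon/c_1$ for $\epsilon\le\epsilon_0$. Given a protocol of accuracy $(\eta,\epsilon)$ and cost $N$, stop it after $\lfloor10N\rfloor$ atoms and choose the sign whose LDOS is closer to the output. Guess arbitrarily if it has not finished.

By Eq. (A5) and two uses of Markov's inequality, this test errs with probability at most $1/5$ for either sign. The distributions $P^\pm$ of the record thus have total variation distance at least $3/5$. Their affinity $\sum\sqrt{P^+P^-}$ is then at most $4/5$.

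For one atom define

$$
\mathcal D=\big(\sqrt{S^+}-\sqrt{S^-}\big)^2+\big(\sqrt{1-S^+}-\sqrt{1-S^-}\big)^2\le2|S^+-S^-| ,
$$

and let $\mathcal D_*$ be its supremum over the allowed settings. Given the past record, the next setting has the same law for both signs. Each atom therefore multiplies the affinity by at least $1-\mathcal D_*/2$. This gives $1-5N\mathcal D_*\le4/5$, or

$$
N\ge\frac1{25\,\mathcal D_*}. \tag{A6}
$$

For part (b), take $\alpha_1\in(\alpha_{\max},1)$ and $\gamma=\gamma_0$. Equations (A4) and (A6) give $N\ge c/\tau\ge\exp(c'R^\beta)$ for large $R$. ∎

### 6. Strong shifts, and part (c)

Take $\alpha_1=\frac12$, $\beta=\frac23$ and $\gamma=\ln^2R/R$. Then $\tau$ is smaller than every inverse power of $R$. Write $\delta A=A^+_\alpha-A^-_\alpha$, and note that $\mathcal D\le4|\delta A|$.

Two ranges of settings give $\mathcal D\le C\tau$ directly. For $|\alpha|\le\frac12$, this is Eq. (A4). For $t\le1$ and any $\alpha$, it follows from $\delta A=-2A_\alpha^+*\phi*A_\alpha^-$ and Eq. (A1).

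It remains to treat $|\alpha|>\frac12$ and $1\le t\le R^p$. Invert Eq. (3) on the line $\operatorname{Im}z=y=R^{-p}$, where $|e^{-izt}|\le e$. This gives

$$
|\delta A|\le C\int|\sigma\,G_\alpha^+G_\alpha^-|\,dx,\qquad\int|G_\alpha^+G_\alpha^-|\,dx\le\frac\pi y .
$$

The kernel $\phi$ consists of two pulses centered at $t=\pm T$. Extend the integral of the first to all $t$ and drop the second. On the real axis this yields

$$
\sigma(x+i0)=-i\pi\kappa\gamma\,\chi(x/\gamma)e^{ixT}+O(\tau).
$$

At height $y$, the bounded analytic function $\sigma$ is the Lorentzian average of these boundary values. Thus $\sigma=\sigma_1+O(\tau)$, where

$$
\int|\sigma_1|\,dx\le C\kappa\gamma^2,\qquad|\sigma_1(x+iy)|\le C\kappa\gamma^2y/x^2\quad\text{for }|x|\ge\tfrac14 .
$$

For $|x|\le|\alpha|/2$ we have $|G_\alpha^\pm|\le4/|\alpha|$. Splitting the integral at $|x|=|\alpha|/2$ gives

$$
|\delta A|\le C\left(\kappa\gamma^2\alpha^{-2}+\tau R^p\right). \tag{A7}
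$$

We also need a lower bound on $1-S^+_\alpha$. On $I_0=[a/2,a]$, the spectral measure $\rho^+_\alpha$ of $H_\alpha^+$ has density $J^+/|x-\alpha-\Sigma^+|^2\ge c\alpha^{-2}$. Hence, for $t\ge1$,

$$
1-S_\alpha^+=\iint[1-\cos(x-x')t]\,\rho^+_\alpha(dx)\rho^+_\alpha(dx')\ge\frac{c}{\alpha^4}\left(|I_0|^2-\Big|\int_{I_0}e^{ixt}dx\Big|^2\right)\ge\frac{c'}{\alpha^4}.
$$

It follows that

$$
\mathcal D\le|\delta A|^2+\frac{4|\delta A|^2}{1-S_\alpha^+}\le C\alpha^4|\delta A|^2 .
$$

Use this bound when the first term of Eq. (A7) is the larger, and $\mathcal D\le4|\delta A|$ otherwise. Altogether,

$$
\mathcal D_*\le C(\kappa^2\gamma^4+\tau R^p).
$$

Since $\kappa\ge c/R$, the second term is smaller than the first for large $R$. Equation (A6) now gives

$$
N\ge\frac{c}{\kappa^2\gamma^4}=\frac{c'R^4}{\epsilon^2\ln^8R}. \qquad ∎
$$
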